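\documentclass[11pt]{article}
\usepackage{times,amsmath,amsfonts,amsthm,amssymb,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\alg}{\textbf{PHDF}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Optimal Online Algorithms for Broadcast Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online scheduling in the pull-based broadcast model, where a server holds $n$ pages and one transmission of a page satisfies every request waiting for it. Algorithms that are constant competitive with speed $1+\eps$ are known, but the best possible competitive ratio has remained open, both with extra speed and without it. We determine it up to constant factors.
\begin{itemize}
\item For average flow-time with unit-sized pages, the optimal randomized competitive ratio with speed $1+\eps$ is
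\[
\Theta\Big(\min\Big\{\frac1{\eps^2},\ \frac{\log n}{\eps},\ \sqrt{n\log n}\Big\}\Big)
\]
for all $n\ge2$ and $0\le\eps\le1$. With no extra speed the ratio is therefore $\Theta(\sqrt{n\log n})$; the earlier bounds were $\Omega(\sqrt n)$ and $O(n)$. For unbounded $n$ it is $\Theta(1/\eps^2)$; the earlier lower bound was $\Omega(1/\eps)$. The first two terms are achieved deterministically.
\item For the $L_k$ norm of flow-time or of delay-factor, the optimal ratio with speed $1+\eps$ is $\Theta(1/\eps^{1+1/k})$, with constants independent of $k$. The algorithm is deterministic and allows weights and varying page sizes. The lower bound applies to randomized algorithms on unweighted requests for unit-sized pages.
\end{itemize}
\end{abstract}

\section{Introduction}

In pull-based broadcast scheduling, a server stores $n$ pages and receives requests for them over time. A single transmission of a page satisfies all requests that are waiting for it. Two schedules can thus do very different amounts of work on the same input. An online scheduler that sends a page promptly may have to send it again a moment later, while one that waits for further requests builds up a queue.

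This dilemma leads to strong lower bounds for average flow-time: $\Omega(n)$ for deterministic algorithms \cite{KPV} and $\Omega(\sqrt n)$ for randomized ones \cite{BCKN}. Round robin is $O(n)$-competitive, and we know of no better previous upper bound. Research therefore turned to resource augmentation \cite{KP}, in which the algorithm has a faster server than the adversary. Edmonds and Pruhs obtained constant ratios with speed $4+\eps$ \cite{EP03} and later $2+\eps$ \cite{EP12}, and showed that longest-wait-first is constant competitive with speed $6$ \cite{EP05}. Chekuri, Im and Moseley \cite{CIM09} reduced the last speed to $3.4+\eps$. They also gave an $O(k)$-speed $O(k)$-competitive algorithm for $L_k$ norms of flow-time and delay-factor, and asked whether constant speed and a constant ratio are possible for these norms.

Im and Moseley \cite{IM} found the first algorithm for average flow-time that is constant competitive with speed $1+\eps$. Bansal, Krishnaswamy and Nagarajan \cite{BKN} improved the ratio to $O(1/\eps^3)$, also for varying page sizes, and to $O(1/\eps^2)$ with randomization for unit-sized pages. The best previous lower bound that we know of is $\Omega(1/\eps)$; see \cite{BCKN,BKN}. After work of Gupta et al.\ \cite{GIKMP}, Edmonds, Im and Moseley \cite{EIM} showed that speed $1+\eps$ also suffices for the $L_k$ norm of flow-time, for each fixed $k$.

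These results leave three basic questions. How well can a randomized algorithm do with no extra speed? How much does a given amount of extra speed help? How does the answer change with the norm? We answer all three.

\medskip\noindent{\bf Results:} Each bound below is tight up to an absolute constant.
\begin{itemize}
\item For average flow-time with $n$ unit-sized pages and speed $1+\eps$, the optimal randomized ratio is $\Theta(\min\{\eps^{-2},\eps^{-1}\log n,\sqrt{n\log n}\})$ (Theorem~\ref{thm:avg}). This includes $\eps=0$, where we improve both the upper and the lower bound. It also shows that the randomized $O(1/\eps^2)$ bound of \cite{BKN} is optimal for large $n$. We achieve that bound deterministically, even for varying page sizes.
\item For every real $k\ge1$, the optimal ratio for the $L_k$ norm of flow-time or delay-factor is $\Theta(\eps^{-1-1/k})$, with or without randomization (Theorem~\ref{thm:norm}). In particular, the question of \cite{CIM09} has a positive answer with constants that do not depend on $k$. The upper bound extends to convex cost functions of bounded degree (Theorem~\ref{thm:convex}).
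\end{itemize}
The deterministic upper bounds all come from one algorithm, and the lower bounds all come from one family of inputs.

\medskip\noindent{\bf Notation and Formal Definitions:} An input is a finite sequence of requests. Request $j$ arrives at time $a_j$, has weight $w_j>0$, and asks for a page of size $\sigma_j$. We also write $\sigma_p$ for the size of page $p$. The flow-time $F_j$ is the time from $a_j$ until $j$ is satisfied. For a cost function $g$ the objective is $\sum_j w_jg(F_j)$. Average flow-time corresponds to $g(x)=x$, and the $L_k$ norm is the $k$th root of the objective for $g(x)=x^k$. Integer weights can be replaced by copies of a request. If $j$ has a slack $\delta_j>0$, known on arrival, its delay-factor is $\max(1,F_j/\delta_j)$.

In the \emph{unit-sized} model, requests arrive at integer times and a server of speed $s$ has slots $[i/s,(i+1)/s)$ for $i=0,1,\dots$. It picks a page at the start of each slot. At the end of the slot, all requests for that page that arrived by its start are satisfied. With \emph{varying sizes}, the server does $s$ units of work per unit time and a transmission of $p$ needs $\sigma_p$ units. Transmissions may be preempted and resumed, and several may be open for one page. A completed transmission satisfies the requests that arrived by its start.

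The adversary has speed $1$ and cost $\opt$. Our upper bounds use only one fact about it: if it satisfies $j$ by time $t$, it does at least $\sigma_j$ units of work on the page of $j$ during $[a_j,t]$. In particular $\opt\ge\sum_jw_jg(\sigma_j)$. Randomized algorithms face an oblivious adversary. Logarithms are to base $2$ unless written $\ln$.

\medskip\noindent{\bf Related Work:} Offline, average flow-time has an $\tilde O(\log^{1.5}n)$-approximation \cite{BCKL}. Online algorithms for maximum weighted flow-time and maximum delay-factor appear in \cite{CIM12}.

We borrow several ideas. Holding requests until their accumulated wait equals a price is the classical rule for TCP acknowledgment \cite{DGS}, and deliberate waiting is used for broadcast scheduling in \cite{CIM12,IM}. Analyzing highest-density-first one density threshold at a time goes back to \cite{BLMP,BP}. Our prices play the role of the dual variables in \cite{AGK}. Charging part of an algorithm's cost to a small multiple of itself is the key idea of \cite{EP05,CIM09}. Requesting a page again just after it was sent is the basis of the lower bounds in \cite{KPV,BCKN}.

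\subsection{Overview of Analysis}

Fix $0<\eps\le1$, and let $s=1+\eps$ and $r=1+\eps/2$. The algorithm, \emph{priced highest-density-first} ($\alg$), makes each request wait until it has paid for the congestion it will cause. Congestion is measured by virtual queues that drain at rate $r$, which lies between the speeds of the adversary and the algorithm.

The algorithm takes a convex cost function $g$ and a \emph{price function} $\phi$. Both are continuous, non-decreasing, zero at $0$ and positive elsewhere. We assume that, for some $k\ge1$, both have \emph{degree at most $k$}, meaning that $g(\lambda x)\le\lambda^kg(x)$ and $\phi(\lambda x)\le\lambda^k\phi(x)$ for all $\lambda\ge1$.

Each page $p$ has a \emph{list} of the requests that have arrived since its last transmission started, in order of arrival. We stack these requests on the positive real axis, whose points we call \emph{levels}. Request $j$ occupies $I_j=(x,x+w_j/\sigma_j]$, where $x$ is the top of the previous request on the list, or $0$ if there is none. A request is \emph{fresh} on arrival and may later become \emph{active}. The active requests always form an initial part of the list, and they occupy $(0,m_p]$.

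Each level $u$ has a counter $H_u$, initially $0$, which decreases at rate $r$ while it is positive. For a fresh request $j$ define
\[
\mathrm{wait}_j(t)=w_jg(t-a_j),\qquad
\mathrm{price}_j(t)=\sigma_j\int_{I_j}\phi\big(H_u(t)+\sigma_j\big)\,du .
\]

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\centerline{\textbf{Algorithm}: $\alg$}
\begin{enumerate}
\item Whenever a non-empty prefix of the fresh requests of a page $p$ has total wait equal to its total price, make these requests active. Add $\sigma_p$ to $H_u$ for every level $u$ that they occupy.
\item Whenever the largest $m_p$ is positive and exceeds the priority of every unfinished transmission, start a transmission of such a page $p$. It takes all requests on the list of $p$, fresh or active, and the list becomes empty. Its \emph{priority} is twice the total length of their intervals.
\item Work at speed $s$ on the unfinished transmission of highest priority.
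\end{enumerate}
\end{minipage}}
\end{center}

At any instant we process completions and arrivals first, then activations one prefix at a time, and then rule 2. By $H_u(t)$ we mean the value after all events at time $t$. There are finitely many events, and $H_u(t)$ is a step function of $u$. Since $g$ is unbounded, every request is eventually satisfied.

The real server is faster than the counters, so the cost of $\alg$ can be bounded in terms of the counters. The counters are faster than the adversary, so a counter stays high only if there are more activations at its level than the adversary can match with transmissions. Each unmatched activation costs the adversary its price.

There is one exception. The adversary may have served many requests long ago, while $\alg$ kept them fresh. A backlog that arises in this way is caused by the algorithm's own prices, and we charge it back to the counters. Prices of order $\eps$ times the backlog make this charge small in general. With $n$ pages, prices of order $1/\log n$ times the backlog suffice. Our lower bound shows that this effect cannot be avoided.

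\subsection{Preliminaries}

Let $b_j$ and $f_j$ be the start and completion times of the transmission that takes $j$. Let $c_j$ be the activation time of $j$, or $c_j=b_j$ if $j$ is never activated. Then $F_j\le f_j-a_j$. We split the cost into three parts,
\[
P=\sum_jw_jg(c_j-a_j),\qquad Q=\sum_jw_jg(b_j-c_j),\qquad R=\sum_jw_jg(f_j-b_j).
\]
We often use the identity $\sum_jw_jx_j=\int\sum_{j:\,u\in I_j}\sigma_jx_j\,du$. Let $A_u$ be the set of requests $j$ with $u\in I_j$ that are activated at some time. For $j\in A_u$, let $H_{u,j}$ be the value of $H_u$ just after $j$ is activated. The price of $j$ at its activation is then $\sigma_j\int_{I_j}\phi(H_{u,j})\,du$.

\begin{lemma}\label{lem:inv}
At every moment, each prefix of the fresh requests on a list has total wait at most its total price. In a set of requests activated together, each suffix has total wait at least its total price.
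\end{lemma}
\begin{proof}
A new request has wait $0$ and a positive price. Waits and prices are continuous between events, and rule 1 applies as soon as equality is reached. An activation only raises prices, and it removes a prefix whose wait and price are equal. This proves the first claim. The second follows by subtracting a prefix from the activated set.
\end{proof}

An activated request $j$ is \emph{matched} if the adversary does at least $\sigma_j$ units of work on its page during $[a_j,c_j]$. Let $U_u$ be the set of unmatched requests in $A_u$.

\begin{lemma}\label{lem:match}
(a) $\int\sum_{j\in U_u}\sigma_j\phi(H_{u,j})\,du\le\opt$.

(b) For any level $u$ and time interval $J$, the matched requests $j\in A_u$ with $[a_j,c_j]\subseteq J$ have total size at most $|J|$.
\end{lemma}
\begin{proof}
Among requests activated together, the unmatched ones form a suffix. The adversary pays at least $w_jg(c_j-a_j)$ for each of them, so (a) follows from Lemma~\ref{lem:inv}. Two requests of $A_u$ for the same page are taken by different transmissions, and the second request arrives after the first transmission starts. Their intervals $[a_j,c_j]$ are therefore disjoint, and they are matched by disjoint work of the adversary. This gives (b).
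\end{proof}

For $h>0$, an \emph{$h$-excursion} of level $u$ is a maximal time interval on which $H_u>h/2$. If $\tau$ lies in an $h$-excursion that starts at $t_0$, let $\Gamma(\tau)$ be the set of $j\in A_u$ with $c_j\in[t_0,\tau]$ and $H_{u,j}>h/2$. Just before the first of these activations the counter is at most $h/2$, and it drains at rate $r$ from then until $\tau$. Hence
\begin{equation}\label{eq:exc}
\sum_{j\in\Gamma(\tau)}\sigma_j\ \ge\ H_u(\tau)-h/2+r(\tau-t_0).
\end{equation}
Different $h$-excursions of one level give disjoint sets.

We next relate the real queue to the counters. Level $u$ is \emph{clear} if no page has $m_p\ge u$ and no unfinished transmission has priority at least $u$. A \emph{period} of level $u$ starts with an event that makes the level non-clear and lasts until the level is clear again. A new period may begin at the instant that the previous one ends. Throughout a period, the server works on transmissions of priority at least $u$.

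Suppose that a transmission of priority at least $u$ starts when its page has $m_p<u$. By rule 2, level $u$ is clear just before this. We say that the transmission \emph{opens} the period. Every other transmission of priority at least $u$ takes a request of $A_u$ that was activated in the same period. For a given period, let $\sigma_0$ be the size of its opening transmission, or $0$ if it has none. Let $W_u(t)$ be the total size of the requests $j\in A_u$ with $c_j\le t<b_j$. We write $g'$ for the right derivative of $g$.

\begin{lemma}\label{lem:period}
At any time $t$ in a period of level $u$ that starts at $t_0$,
\begin{equation}\label{eq:period}
W_u(t)+\tfrac\eps2(t-t_0)\le H_u(t)+\sigma_0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:QR}
Q+R\le\int\sum_{\text{periods of }u}\ \int_{\text{period}}\big(W_u(t)+\sigma_0\big)\,g'(t-t_0)\,dt\,du .
\end{equation}
\end{lemma}
\begin{proof}
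Let $V$ be the total size of the requests of $A_u$ activated in the period up to time $t$. The work done in the period so far is $s(t-t_0)\le\sigma_0+V-W_u(t)$. Also $H_u(t)\ge V-r(t-t_0)$. Together these give (\ref{eq:period}).

For $j\in A_u$ the interval $[c_j,b_j]$ lies in one period, and $g(b_j-c_j)\le\int_{c_j}^{b_j}g'(t-t_0)\,dt$ by convexity. So the $W_u$ terms in (\ref{eq:QR}) cover $Q$. Now consider a transmission of size $\sigma$ and priority $\nu$ that starts at $b$ and ends at $f$. Its requests have total weight $\sigma\nu/2$, so they contribute $\int_{\nu/2}^\nu\sigma g(f-b)\,du$ to $R$. The transmission opens a period at every level in $(\nu/2,\nu]$, and these periods contain $[b,f]$. So the $\sigma_0$ terms cover $R$.
\end{proof}

Let $\Phi=\iint\phi(H_u(t))\,dt\,du$, and let $P_{\rm act}$ be the part of $P$ due to activated requests.

\begin{lemma}\label{lem:fresh}
$P_{\rm act}\le2^{k+2}\Phi$ and $P-P_{\rm act}\le3^k\big(2\Phi+\sum_jw_j\phi(\sigma_j)\big)$.
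\end{lemma}
\begin{proof}
By rule 1, $P_{\rm act}=\int\sum_{j\in A_u}\sigma_j\phi(H_{u,j})\,du$. Let $G(x)=\int_0^x\phi$. Since $H_{u,j}\ge\sigma_j$, the activation of $j\in A_u$ raises $G(H_u)$ by at least
\[
\tfrac12\sigma_j\phi(H_{u,j}/2)\ge2^{-k-1}\sigma_j\phi(H_{u,j}).
\]
Between activations $G(H_u)$ falls at rate $r\phi(H_u)$, and it starts and ends at $0$. As $r\le2$, the first bound follows.

Applying Lemma~\ref{lem:inv} at the start of each transmission, we get that $P-P_{\rm act}$ is at most the sum of $\sigma_j\int_{I_j}\phi(H_u(b_j)+\sigma_j)\,du$ over the requests that are never activated. Fix such a request $j$ and a level $u\in I_j$. Its transmission opens a period of level $u$, and this period contains $[b_j,b_j+\sigma_j/2]$. These intervals therefore do not overlap for fixed $u$. For $t$ in the interval we have $H_u(b_j)+\sigma_j\le H_u(t)+2\sigma_j$, so
\[
\sigma_j\phi(H_u(b_j)+\sigma_j)\le3^k\Big(2\int_{b_j}^{b_j+\sigma_j/2}\phi(H_u(t))\,dt+\sigma_j\phi(\sigma_j)\Big).
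\]
Sum over $j$ and integrate over $u$.
\end{proof}

The last two lemmas are proved in Appendix~\ref{app}. The first removes preemption. The second is the one-dimensional Hardy--Littlewood maximal inequality.

\begin{lemma}\label{lem:slot}
For unit-sized pages, the schedule of $\alg$ can be converted online into a schedule in the unit-sized model, of the same speed, with $F_j\le2(f_j-a_j)$ for all $j$.
\end{lemma}

\begin{lemma}\label{lem:max}
Let $\psi\ge0$ be integrable and let $\lambda>0$. If $\psi$ has average at least $\lambda$ on each of finitely many intervals, then their union has length at most $\frac2\lambda\int\psi$.
\end{lemma}

\section{Minimizing Average Flow Time}

In this section pages have unit size and $g(x)=x$. We prove the following theorem.

\begin{theorem}\label{thm:avg}
For $n\ge2$ and $0\le\eps\le1$, the optimal competitive ratio of a randomized $(1+\eps)$-speed algorithm for average flow-time is
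\[
\Theta\big(\min\{\eps^{-2},\ \eps^{-1}\log n,\ \sqrt{n\log n}\}\big).
\]
For $\eps>0$, the ratios $O(\eps^{-2})$ and $O(\eps^{-1}\log n)$ are achieved by deterministic algorithms.
\end{theorem}

The bound $O(\eps^{-2})$ is the case $k=1$ of Theorem~\ref{thm:convex}. The other two upper bounds are Theorems~\ref{thm:log} and~\ref{thm:one}, and the lower bound is Theorem~\ref{thm:lb}.

\subsection{Analysis of $(1+\eps)$-Speed}

We run $\alg$ with $\phi(x)=\eta\min(x,n)$, where $\eta=1/(32\ln n)\le1/16$. Let
\[
\Psi=\iint\min(H_u(t),n)\,dt\,du .
\]
The main lemma of this subsection bounds $\Psi$.

\begin{lemma}\label{lem:log}
$\Psi\le(4+16/\eta)\,\opt/\eps$.
\end{lemma}

\begin{theorem}\label{thm:log}
There is a deterministic $(1+\eps)$-speed $O(\eps^{-1}\log n)$-competitive algorithm for average flow-time.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:fresh} with $k=1$ gives $P\le14\Psi+3\opt$. Each page contributes at most $1$ to $W_u(t)$, so (\ref{eq:period}) gives $W_u(t)+\sigma_0\le\min(H_u(t),n)+2$. The total length of the periods of level $u$ is at most the number of transmissions of priority at least $u$. The integral of this number over $u$ is $2\sum_jw_j\le2\opt$. Hence (\ref{eq:QR}) gives $Q+R\le\Psi+4\opt$. Now apply Lemmas~\ref{lem:log} and~\ref{lem:slot}.
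\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:log}]
We work with a version of the counters that decays slowly:
\[
\hat H_u(t)=\sup_{\tau\le t}\big[\min(H_u(\tau),n)-\eps(t-\tau)\big],\qquad \hat\Psi=\iint\hat H_u(t)\,dt\,du .
\]
Then $\Psi\le\hat\Psi<\infty$. Let $E_h=\{(u,t):\hat H_u(t)>h\}$, so that $\hat\Psi=\int_0^n|E_h|\,dh$.

Fix $h$ and $u$. Consider an $h$-excursion that starts at $t_0$ and in which $H_u$ reaches $h$. Let $D\ge h/2$ be the maximum of
\[
H_u(\tau)-h/2+\tfrac\eps2(\tau-t_0)
\]
over the times $\tau$ in the excursion with $H_u(\tau)\ge h$. The expression decreases between activations, so the maximum is attained, say at $\tau^*$. Call $[t_0,t_0+2D/\eps]$ the \emph{shadow} of the excursion.

If $(u,t)\in E_h$, then $H_u(\tau)>h+\eps(t-\tau)$ for some $\tau\le t$. For the excursion containing $\tau$ we get $t-t_0\le(\tau-t_0)+(H_u(\tau)-h)/\eps\le2D/\eps$. So the shadows cover $E_h$.

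By (\ref{eq:exc}), the set $\Gamma=\Gamma(\tau^*)$ has at least $D+(\tau^*-t_0)$ members. In particular $D\le|\Gamma|$, and so for every $h$,
\begin{equation}\label{eq:small}
|E_h|\le\frac2\eps\int|A_u|\,du\le\frac2\eps\,\opt .
\end{equation}
For $h\ge1$ we need a better bound, and we distinguish two kinds of excursion.

\emph{At least $D/2$ members of $\Gamma$ are unmatched.} The shadows of these excursions at level $u$ have total length at most $\frac4\eps|\{j\in U_u:H_{u,j}>h/2\}|$.

\emph{Fewer than $D/2$ members of $\Gamma$ are unmatched.} Then more than $D/2+(\tau^*-t_0)$ members are matched. By Lemma~\ref{lem:match}(b), some $j\in\Gamma$ has $a_j<t_0-D/2$. This request is fresh just before the activations at time $t_0$. Let $I\ni u$ be the interval of levels occupied at that moment by the fresh requests on its list, up to and including $j$. All of them have waited longer than $D/2$, so Lemma~\ref{lem:inv} gives
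\[
|I|\,\frac D2\le\eta\int_I\big(\min(H_v(t_0),n)+1\big)\,dv .
\]
For $t$ in the shadow we have $\hat H_v(t)\ge\min(H_v(t_0),n)-2D$. Since $D\ge1/2$ and $\eta\le1/16$, the average of $\hat H_v(t)$ over $v\in I$ is at least
\[
\frac D{2\eta}-1-2D\ \ge\ \frac D{4\eta}\ \ge\ \frac h{8\eta}.
\]
Only finitely many intervals $I$ can occur. By Lemma~\ref{lem:max}, the levels at which a given time $t$ lies in a shadow of this kind have measure at most $\frac{16\eta}h\int\hat H_v(t)\,dv$.

Combining the two kinds, for $h\ge1$ we have
\[
|E_h|\le\frac4\eps\int\big|\{j\in U_u:H_{u,j}>h/2\}\big|\,du+\frac{16\eta}h\,\hat\Psi .
\]
Integrate this over $h\in[1,n]$ and use (\ref{eq:small}) for $h<1$. Since $\min(2x,n)\le2\phi(x)/\eta$, Lemma~\ref{lem:match}(a) yields
\[
\hat\Psi\le\frac2\eps\opt+\frac8{\eta\eps}\opt+16\eta\ln n\cdot\hat\Psi .
\]
The last term equals $\hat\Psi/2$, and the lemma follows.
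\end{proof}

\subsection{Analysis of $1$-Speed}

Among any $2n$ transmissions, at least $n$ are followed by another transmission of the same page. Skipping a few transmissions at random can therefore take the place of extra speed.

\begin{lemma}\label{lem:sim}
Let $1/n\le\eps\le1/5$, and let $\mathcal A$ be a deterministic online algorithm with speed $1+\eps$. There is a randomized online algorithm with speed $1$ in which the expected flow-time of each request exceeds its flow-time under $\mathcal A$ by $O(\eps n)$.
\end{lemma}

\begin{theorem}\label{thm:one}
There is a randomized $O(\sqrt{n\log n})$-competitive algorithm for average flow-time that needs no extra speed.
\end{theorem}
\begin{proof}
For $n$ below an absolute constant, use round robin. Otherwise apply Lemma~\ref{lem:sim} to Theorem~\ref{thm:log} with $\eps=\sqrt{(\log n)/n}$. Since $\sum_jw_j\le\opt$, the ratio is $O(\eps^{-1}\log n+\eps n)$.
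\end{proof}

A faster server can imitate this algorithm by using the first of its own slots that starts at or after each integer time. This adds at most $1$ to each flow-time, so the bound holds for every speed $s\ge1$.

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
Simulate $\mathcal A$ and divide its slots into \emph{windows} of $2n$ slots. Mark each slot independently with probability $5\eps$. When an unmarked slot starts, append its page, if any, to a first-in-first-out queue. Call a slot \emph{final} if it carries the last occurrence of some page in its window. At the end of each window, append the pages of its marked final slots. The real server transmits the queue entries in order. We let it start a transmission at any time; rounding the times of the entries up to integers costs at most one more unit of delay.

Suppose that $\mathcal A$ satisfies a request in some slot. If the slot is unmarked, the page is appended when the slot starts. If it is marked, the page is appended between then and the end of the window, because every final slot produces an entry. This postponement has expectation at most $5\eps\cdot2n$. It remains to show that, for each window $i$, the largest time that an entry of window $i$ spends in the queue has expectation $O(\eps n)$.

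Let $Y_l$ be the number of marked final slots in window $l$. There are at most $n$ final slots, so we can fix $n$ non-final slots in the window. Let $Z_l$ be the number of these that are marked. The window produces at most $2n-Z_l$ entries and lasts $2n/(1+\eps)\ge2n-2\eps n$ time units. A part of it of duration $x$ produces at most $x+2\eps n+1+Y_l$ entries.

The time an entry $e$ spends in the queue, including its own transmission, is the maximum over entries $e'$ up to $e$ of the number of entries from $e'$ to $e$ minus the time between them. For $e$ in window $i$, this is at most $4\eps n+2+Y_i+M$, where
\[
M=\max\Big\{0,\ \max_{v<i}\Big(Y_v+\sum_{v<l<i}(2\eps n-Z_l)\Big)\Big\}.
\]
Different windows are independent, and
\[
\Ex\,e^{Y_v}\le e^{5(e-1)\eps n}\le e^{9\eps n},\qquad
\Ex\,e^{2\eps n-Z_l}\le e^{2\eps n-5(1-1/e)\eps n}\le e^{-1}.
\]
Summing over $v$ gives $\Ex\,e^M\le3e^{9\eps n}$, so $\Ex M\le9\eps n+\ln3$ by Jensen's inequality. Finally $\Ex Y_i\le5\eps n$.
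\end{proof}

\subsection{Lower Bound}

The input presents the algorithm with the same choice at $d$ nested time scales. If it serves a stream of pages promptly, some of them are requested again and work is wasted. If it holds them back, heavier requests arrive and keep it from catching up.

\begin{lemma}\label{lem:lb}
Let $16\le d\le q$ be integers and let $0\le\eps\le1/(16q)$. There are a number $S$ and a distribution on inputs with at most $2^dqd^3+q^2d$ unit-sized pages and at most $9qS$ requests, such that the following hold.
\begin{enumerate}
\item[(a)] Every input has a $1$-speed schedule with $w_jF_j\le2$ for all $j$ and $\sum_jw_jF_j\le14S$.
\item[(b)] Every deterministic online algorithm with speed $1+\eps$ has $\Ex\sum_jw_jF_j\ge qdS/12$.
\end{enumerate}
All weights are integer multiples of the smallest one.
\end{lemma}

\begin{theorem}\label{thm:lb}
Every randomized $(1+\eps)$-speed algorithm for unweighted average flow-time has competitive ratio $\Omega(\min\{\eps^{-2},\eps^{-1}\log n,\sqrt{n\log n}\})$.
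\end{theorem}
\begin{proof}
Let $q=\lfloor\min\{1/(16\eps),\sqrt{n/\log n}\}\rfloor$ and $d=\min\{q,\lfloor(\log n)/4\rfloor\}$. If $d<16$, the claimed bound is a constant, and a single request gives ratio at least $1/2$. Otherwise $q^2d\le n/4$ and $2^dqd^3\le n/2$, so $n$ pages suffice for Lemma~\ref{lem:lb}. Replace the weights by copies. By Yao's principle the ratio is at least $qd/168$, which has the required order.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lb}]
\emph{The input.} For $i=1,\dots,d$ let
\[
\Delta_i=2^{d-i}qd,\qquad \rho_i=2\Delta_i/d,\qquad \omega_i=1/\Delta_i .
\]
A \emph{probe} of class $i$ lasts $\Delta_i+\rho_i$ steps, and all its requests have weight $\omega_i$. In each of its first $\Delta_i$ steps, one new page is requested; these requests form the \emph{stream}. In its first step, $\rho_i$ \emph{extra} requests for further new pages also arrive. Then a uniformly random set of $\rho_i$ stream pages is chosen, independently of all other choices. These pages are requested again, one per step, and we call these requests \emph{repeats}.

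A \emph{filler} step has one request of weight $1/q$. Filler requests cycle through a separate pool of $q^2d$ pages. A \emph{block} of class $d$ is a probe of class $d$ followed by $q\Delta_d$ filler steps. A block of class $i<d$ is a probe of class $i$ followed by two blocks of class $i+1$. By induction, a block of class $i$ has length
\[
(d-i+1)(\Delta_i+\rho_i)+q\Delta_i,
\]
which lies between $(q+1)\Delta_i$ and $3q\Delta_i$.

The input starts at time $0$ with $d$ blocks of class $1$, of total length $T$, and ends with $T$ more filler steps. Let $S=d\Delta_1$, so that $qS\le T\le3qS$. The streams of each class have total length $S$. Over all classes there are $2S$ repeats and $2S$ extra requests. Hence there are $2T+2S\le9qS$ requests, and the probes use at most $2dS=2^dqd^3$ pages. The claim about the weights is immediate.

\emph{Proof of (a).} Serve each stream, repeat and filler request in the step in which it arrives, with one exception. If a stream page is going to be repeated, use its step for an extra request of the same probe. The postponed stream requests and the extra requests number $4S$, and each has weighted flow-time at most $2$. Every other request has weighted flow-time at most $1/q$. The total is at most $8S+2T/q\le14S$.

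\emph{Proof of (b).} Let $C=\sum_jw_jF_j$ be the algorithm's cost. A request $j$ is \emph{pending} at an integer time $t>a_j$ if no transmission of its page starts in $[a_j,t)$. Let $N_i(t)$ be the number of pending requests of weight at least $\omega_i$. The weights $\omega_i$ double with $i$, so
\begin{equation}\label{eq:cost}
C\ge\sum_t\sum_i\frac{\omega_i}2N_i(t)\qquad\text{and}\qquad C\ge\omega_1\sum_tN_1(t).
\end{equation}
Call a filler request \emph{stale} if it is still pending when its page is next requested, and let $X$ be the number of stale requests. Each has flow-time at least $q^2d$, so $C\ge qdX$. One transmission satisfies at most one request that is neither stale nor a repeat.

For a probe $\pi$, let $t_\pi$ be the time of its first repeat, and let $x_\pi$ be the number of its stream requests that are pending at $t_\pi$. Let $x=\sum_\pi x_\pi$. We show that the cost is large whether $x$ is large or small.

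Suppose that $\pi$ has class $i$, and let $X_\pi$ count the stale requests that arrive in its block. Consider an integer $t\in(t_\pi,t_\pi+q\Delta_i]$. The requests arriving in $[t_\pi,t)$ belong to the block and have weight at least $\omega_i$. At least $t-t_\pi-\rho_i$ of them are not repeats, because the repeats of each later probe are preceded by equally many extra requests. At most $(1+\eps)(t-t_\pi)+1$ transmissions start in this interval. Therefore
\[
N_i(t)\ge x_\pi-X_\pi-\rho_i-\eps q\Delta_i-1\ge x_\pi-X_\pi-\Delta_i/4 .
\]
These time ranges are disjoint for probes of the same class, and $\sum_\pi X_\pi\le dX$. The first part of (\ref{eq:cost}) now gives $C\ge\frac q2(x-dX-dS/4)$. Using $qdX\le C$, we obtain
\begin{equation}\label{eq:hold}
C\ge\tfrac q3\,(x-dS/4).
\end{equation}

Call a repeat of $\pi$ \emph{wasteful} if the stream request for its page is not pending at $t_\pi$, and let $Y$ be the number of wasteful repeats. The algorithm's choices before $t_\pi$ are independent of the random set of $\pi$. Hence $\Ex Y=\frac2d(dS-\Ex x)$.

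For an integer $t\in(T,2T]$, exactly $t$ requests other than repeats arrive before $t$. Those that are not stale, together with the wasteful repeats, are all satisfied by different transmissions. So
\[
N_1(t)\ge t-X+Y-(1+\eps)t-1\ge Y-X-S/2,
\]
where we used $2\eps T\le3S/8$. Since $\omega_1T\ge qd$, the second part of (\ref{eq:cost}) gives $C\ge qd(Y-X-S/2)$. Using $qdX\le C$ again,
\begin{equation}\label{eq:waste}
C\ge\tfrac{qd}2\,(Y-S/2).
\end{equation}
If $\Ex x\ge dS/2$, then (\ref{eq:hold}) gives $\Ex C\ge qdS/12$. Otherwise $\Ex Y\ge S$, and (\ref{eq:waste}) gives $\Ex C\ge qdS/4$.
\end{proof}

\section{Generalization to Delay-Factor and $L_k$ Norms}

We now allow any number of pages, of varying sizes. We first analyze $\alg$ for a general convex cost function, and then derive the results for norms.

\subsection{Analysis for Convex Costs}

Let $g$ be convex and of degree at most $k$, with $g(0)=0$ and $g(x)>0$ for $x>0$. We run $\alg$ with $\phi=\eta g$, where $\eta=\eps/2^{2k+4}$. In this section let $\Psi=\iint g(H_u(t))\,dt\,du$, so that $\Phi=\eta\Psi$. The analogue of Lemma~\ref{lem:log} is the following.

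\begin{lemma}\label{lem:conv}
$\Psi\le2^{3k+6}\,\opt/\eps^2$.
\end{lemma}

\begin{theorem}\label{thm:convex}
There is an absolute constant $C_0$ such that, for $0<\eps\le1$, $\alg$ with speed $1+\eps$ is $(C_0^k/\eps^{k+1})$-competitive for $\sum_jw_jg(F_j)$. The same bound is achieved in the unit-sized model.
\end{theorem}
\begin{proof}
The cost is at most $3^k(P+Q+R)$. Lemma~\ref{lem:conv} gives $\Phi\le2^{k+2}\opt/\eps$, so $P\le2^{O(k)}\opt/\eps$ by Lemma~\ref{lem:fresh}.

We bound $Q+R$ using (\ref{eq:QR}). Consider a time $t$ in a period of level $u$, and write $H=H_u(t)$. Suppose first that $H\ge\sigma_0$. By (\ref{eq:period}), $W_u(t)+\sigma_0\le3H$ and $t-t_0\le4H/\eps$. The degree condition implies $xg'(x)\le kg(x)$. So the integrand in (\ref{eq:QR}) is zero if $H=0$, and otherwise it is at most
\[
3H\,g'(4H/\eps)\le k\eps\,g(4H/\eps)\le k\eps\,(4/\eps)^kg(H).
\]
Suppose next that $H<\sigma_0$. Then $W_u(t)+\sigma_0\le3\sigma_0$ and $t-t_0\le4\sigma_0/\eps$. All such times in the period together contribute at most
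\[
3\sigma_0\,g(4\sigma_0/\eps)\le3(4/\eps)^k\sigma_0\,g(\sigma_0).
\]
A transmission of size $\sigma$ and priority $\nu$ opens periods only at levels in $(0,\nu]$, and $\sigma\nu$ is twice the weight of its requests. So the second case contributes at most $6(4/\eps)^k\sum_jw_jg(\sigma_j)$ in total. Hence
\[
Q+R\le(4/\eps)^k\,(k\eps\Psi+6\opt)\le2^{O(k)}\,\opt/\eps^{k+1}.
\]
For the unit-sized model, Lemma~\ref{lem:slot} loses a further factor of at most $2^k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
Fix $u$ and $h>0$. Consider an $h$-excursion that starts at $t_0$ and in which $H_u$ reaches $h$. Let $\tau$ be its last time with $H_u(\tau)\ge h$. By (\ref{eq:exc}), the requests in $\Gamma(\tau)$ have total size at least $h/2+r(\tau-t_0)$.

Those that are matched and have $c_j-a_j\le h/2$ satisfy $[a_j,c_j]\subseteq[t_0-h/2,\tau]$. By Lemma~\ref{lem:match}(b), their total size is at most $h/2+(\tau-t_0)$. The remaining requests therefore have total size at least $\frac\eps2(\tau-t_0)$. Summing over excursions,
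\[
\frac\eps2\,\big|\{t:H_u(t)>h\}\big|\ \le\sum_{j\in U_u:\ H_{u,j}>h/2}\sigma_j\ +\sum_{j\in A_u:\ c_j-a_j>h/2}\sigma_j .
\]
Multiply by $g'(h)$ and integrate over $h$ and $u$. This gives
\begin{align*}
\frac\eps2\Psi
&\le\int\sum_{j\in U_u}\sigma_jg(2H_{u,j})\,du+\int\sum_{j\in A_u}\sigma_jg\big(2(c_j-a_j)\big)\,du\\
&\le2^k\,\opt/\eta+2^kP_{\rm act}&&\text{[Lemma~\ref{lem:match}(a)]}\\
&\le2^k\,\opt/\eta+2^{2k+2}\eta\Psi.&&\text{[Lemma~\ref{lem:fresh}]}
\end{align*}
The last term equals $\eps\Psi/4$. Since $\Psi$ is finite, the lemma follows.
\end{proof}

\subsection{Results for Delay-Factor and $L_k$ Norms}

\begin{theorem}\label{thm:norm}
Let $k\ge1$ and $0<\eps\le1$. There is a deterministic $(1+\eps)$-speed $O(\eps^{-1-1/k})$-competitive algorithm for the $L_k$ norm of flow-time, and likewise for delay-factor. It allows weights and varying page sizes. For both objectives, every randomized $(1+\eps)$-speed algorithm has ratio $\Omega(\eps^{-1-1/k})$, even on unweighted requests for unit-sized pages. The constants do not depend on $k$ or $\eps$.
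\end{theorem}
\begin{proof}
For flow-time, apply Theorem~\ref{thm:convex} with $g(x)=x^k$ and take $k$th roots. For delay-factor, run the same algorithm with weights $w_j/\delta_j^k$. The $k$th power of its objective is at most $\sum_jw_j+\sum_jw_j(F_j/\delta_j)^k$. The $k$th power of the optimum is at least $\sum_jw_j$, and it is also at least the optimal value of the second sum. The upper bound follows.

For the lower bound we may assume $\eps\le1/256$, since otherwise a single request suffices. Apply Lemma~\ref{lem:lb} with $d=q=\lfloor1/(16\eps)\rfloor$, and replace request $j$ by $\lceil(w_j/w_{\min})^k\rceil$ unweighted copies. For any schedule, the $L_k$ norm of flow-time is then within a factor $2$ of $\|(w_jF_j)_j\|_k/w_{\min}$.

The schedule in part (a) of the lemma has $\|(w_jF_j)_j\|_k\le(2^{k-1}\cdot14S)^{1/k}\le14S^{1/k}$. There are at most $9qS$ requests before copying. So by part (b) and H\"older's inequality, every deterministic online algorithm has
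\[
\Ex\,\|(w_jF_j)_j\|_k\ \ge\ (9qS)^{1/k-1}\cdot\frac{q^2S}{12}\ \ge\ \frac{q\,(qS)^{1/k}}{108}.
\]
By Yao's principle the ratio is $\Omega(q^{1+1/k})$. Giving every request slack $1$ yields the same bound for delay-factor.
\end{proof}

\section{Conclusion}

We determined the randomized competitive ratio of broadcast scheduling for average flow-time, for every number of pages and every speed between $1$ and $2$. We also determined the trade-off between speed and competitive ratio for every $L_k$ norm.

Some questions remain. We do not know the deterministic ratio when $\eps$ is very small compared with $1/\sqrt n$, or the dependence on $n$ for $k>1$. It would also be interesting to know whether the nested probes give an $\Omega(1/\eps^2)$ lower bound for non-clairvoyant scheduling with speed-up curves \cite{EP12}.

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:slot}}
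\begin{proof}
Simulate $\alg$. Give each slot to the most recently started transmission that has not yet received a slot, if there is one.

Consider a transmission that starts at $b$ and ends at $f$ in the simulation. Every transmission started in $(b,f)$ has higher priority and ends before $f$. During $[b,f]$ the server works only on these and on the given transmission. So exactly $s(f-b)$ transmissions start in $[b,f)$. This number is an integer, and therefore exactly $s(f-b)$ slots start in $[b,f)$ as well.

Until the given transmission receives a slot, each of these slots goes to a different transmission started in $[b,f)$. It therefore receives one of them, and this slot ends before $f+1/s$. Since $f_j-a_j\ge1/s$ for every request, the lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:max}}
\begin{proof}
Choose a minimal subfamily with the same union. If three intervals share a point, one is contained in the union of the other two. So the subfamily covers each point at most twice. Each of its intervals $I$ has $|I|\le\frac1\lambda\int_I\psi$, and summing gives the claim.
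\end{proof}

\end{document}
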